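\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\benroman}{\begin{enumerate}[\normalfont (i)]}
\newcommand{\eroman}{\end{enumerate}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Mor}{\mathrm{def}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{PKS}[Theorem]{Positive Keisler--Shelah Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Positive equivalence via prime powers in ZFC]{Positive equivalence via prime powers in ZFC,\\ with optimal index sets}
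\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that two structures have the same positive theory if and only if they have isomorphic prime powers of ultrapowers. This solves a problem of Moraschini, Wannenburg, and Yamamoto. For structures of size at most $2^\lambda$ in a language of size at most $\lambda$, the ultrapowers can be taken over $\lambda$, although the corresponding form of the classical Keisler Isomorphism Theorem is not provable in ZFC. We also show that these bounds are sharp.
\end{abstract}

\maketitle

\section{Introduction}

A first order formula is said to be \emph{positive} when it can be obtained from $\bot$ and the atomic formulas by means of $\land$, $\lor$, and $\exists$. Homomorphisms preserve these formulas, and they are the subject of positive model theory (see, e.g., \cite{BYP,PY}). The positive sentences true in a structure form its \emph{positive theory}, and structures whose positive theories coincide are called \emph{positively equivalent}.

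Keisler \cite{Ke} proved that, if $2^\lambda=\lambda^+$, then elementarily equivalent structures of size at most $2^\lambda$ in a language of size at most $\lambda$ have isomorphic ultrapowers over $\lambda$. Shelah \cite{Sh71} eliminated the assumption on cardinal arithmetic by passing to a larger index set. This price has to be paid: for $\lambda=\omega$ the conclusion of Keisler's theorem is equivalent to the continuum hypothesis \cite{GS}, and it can fail even for countable structures \cite{Sh92} (see also \cite{Go}).

Moraschini, Wannenburg, and Yamamoto \cite{MWY} introduced \emph{prime products} and \emph{prime powers}, and showed that under the generalized continuum hypothesis (GCH) two structures are positively equivalent exactly when they have isomorphic prime powers of ultrapowers \cite[Thm.\ 3.2]{MWY}. They also showed that the ultrapowers cannot be omitted \cite[Ex.\ 3.5]{MWY}. Without GCH they obtained a weaker statement about prime products of ultrapowers \cite[Thm.\ 3.10]{MWY} and some special cases, and they asked whether their theorem holds in ZFC.

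Our main result answers this question affirmatively and shows that, in the positive setting, no enlargement of the index set is needed. In ZFC, for any two positively equivalent structures of size at most $2^\lambda$ in a language of size at most $\lambda$, there is an ultrafilter over $\lambda$ whose associated ultrapowers have isomorphic prime powers (Theorem \ref{thm:main}). Each of these prime powers is the direct limit of the iterates of one endomorphism, and is positively existentially closed. If arbitrary prime powers are allowed, each structure can even be assigned its ultrapower in advance, regardless of the structure it will be compared with (Theorem \ref{thm:separate}). As a by-product, the classical theorem of Keisler holds in ZFC, with its original bounds, once isomorphism is weakened to mutual elementary embeddability (Corollary \ref{cor:classical}).

These bounds are the best possible. For cardinals $\kappa,\mu\geq\lambda$, we prove that ultrafilters over $\lambda$ suffice for all structures of size at most $\kappa$ in languages of size at most $\mu$ if and only if
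\[
(\mu=\lambda\text{ and }\kappa\leq 2^\lambda)\quad\text{or}\quad(\kappa=\lambda\text{ and }\mu<2^\lambda)
\]
(Theorem \ref{thm:optimal}). Moreover, one ultrafilter serves all structures of size at most $2^\lambda$ in languages of size at most $\lambda$ precisely when universal models exist in $2^\lambda$ (Theorem \ref{thm:uniform}). For $\lambda=\omega$ this condition is independent of ZFC.

The idea of iterating an endomorphism to obtain a positively existentially closed prime power comes from \cite[Prop.\ 3.18]{MWY}, where saturated models supply the endomorphism. We construct the homomorphisms together with the ultrafilter instead. For this we use independent families of functions, as in Kunen \cite{Ku} and Shelah \cite{Sh71}, and the maximal filters and supports of \cite[Ch.\ VI, \S3]{Sh90} (see also \cite{MS}). The new point is that homomorphisms need not be surjective. We may therefore choose all their values in the independent family, and then the witnesses needed at later stages can always be guessed by an unused member of that family.

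\section{Prime powers}

We work in ZFC, and $\lambda$ always denotes an infinite cardinal. Structures are nonempty, and $|L|$ is the number of nonlogical symbols of the language $L$. The ultrapower of a structure $M$ by an ultrafilter $U$ is denoted by $M^U$, and the class of a function $a$ in it by $a/U$.

We begin by recalling the construction of \cite{MWY}. Let $\mathbb{X}=\langle X;\leq\rangle$ be a nonempty poset whose principal downsets are well ordered. Let $F$ be a prime filter of the lattice of upsets of $\mathbb X$; in particular, $X\in F$ and $\emptyset\notin F$. Lastly, let $\{f_{xy}\mid x\leq y\}$ be endomorphisms of a structure $M$ such that each $f_{xx}$ is the identity and $f_{xz}=f_{yz}\circ f_{xy}$ for $x\leq y\leq z$. A \emph{section} is a map $a\colon V\to M$ with $V\in F$ such that $f_{xy}(a(x))=a(y)$ for all $x\leq y$ in $V$.

\begin{Definition}
The \emph{prime power} $M^X/F$ consists of the classes $a/F$ of sections, where two sections are identified when they agree on a member of $F$. The operations are computed pointwise, and a basic relation $R$ holds of $a_1/F,\dots,a_n/F$ when $F$ contains the set of all $x$ at which every $a_k$ is defined and $M\vDash R(a_1(x),\dots,a_n(x))$.
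\end{Definition}

Given an endomorphism $e$ of $M$, we write $M_e$ for the direct limit of
\[
M\xrightarrow{\ e\ }M\xrightarrow{\ e\ }M\xrightarrow{\ e\ }\cdots
\]

\begin{Proposition}[{\cite[Ex.\ 2.8, Prop.\ 2.9, Thm.\ 2.10]{MWY}}]\label{prop:known}
The following hold for a structure $M$:
\benroman
\item\label{known:1} Every prime power of $M$ is positively equivalent to $M$;
\item\label{known:2} If $e$ is an endomorphism of $M$, then $M_e$ and all its ultrapowers are isomorphic to prime powers of $M$.
\eroman
\end{Proposition}

A structure $M$ will be called \emph{positively existentially closed} (\emph{pec}) when every homomorphism $h$ from $M$ to a positively equivalent structure $N$ reflects positive formulas, that is, $N\vDash\varphi(h(\vec a))$ implies $M\vDash\varphi(\vec a)$ for all positive $\varphi$ and $\vec a\in M$. It is \emph{positively $\omega$-saturated} when it realizes every finitely satisfiable set of positive formulas in finitely many variables and with finitely many parameters.

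\begin{Proposition}[{\cite{PY}; see \cite[Prop.\ 3.16]{MWY}}]\label{prop:PY}
If two positively $\omega$-saturated pec structures are positively equivalent, then they are elementarily equivalent.
\end{Proposition}

The next notion is modeled on the description of pec structures in \cite[Lem.\ 14]{BYP}.

\begin{Definition}
A homomorphism $f\colon M\to N$ is said to be \emph{closing} when for every positive formula $\varphi(\vec v)$ and $\vec a\in M$ with $N\nvDash\varphi(f(\vec a))$ there is a positive formula $\psi(\vec v)$ such that
\[
N\vDash\psi(f(\vec a))\quad\text{and}\quad N\nvDash\exists\vec v\,(\varphi\land\psi).
\]
\end{Definition}

Observe that a composition $g\circ f$ of homomorphisms is closing whenever $g$ is.

\begin{Proposition}\label{prop:limits}
The following hold for structures $M$ and $N$:
\benroman
\item\label{limits:1} If $f\colon M\to N$ and $g\colon N\to M$ are homomorphisms, then $M_{g\circ f}\cong N_{f\circ g}$;
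\item\label{limits:2} If $e$ is a closing endomorphism of $M$, then $M_e$ is pec. If, moreover, $M$ is $\omega$-saturated, then $M_e$ is positively $\omega$-saturated.
\eroman
\end{Proposition}

\begin{proof}
(\ref{limits:1}): The two limits are those of cofinal subchains of
\[
M\xrightarrow{\ f\ }N\xrightarrow{\ g\ }M\xrightarrow{\ f\ }N\xrightarrow{\ g\ }\cdots
\]

(\ref{limits:2}): Let $k_n\colon M\to M_e$ be the canonical homomorphism from the $n$-th copy of $M$. Every finite tuple $\vec b\in M_e$ has the form $k_n(\vec a)=k_{n+1}(e(\vec a))$ for some $n$ and $\vec a\in M$. Let $h$ be a homomorphism from $M_e$ to a positively equivalent structure $K$. We show that, for every positive formula $\varphi$,
\begin{equation}\label{eq:reflect}
K\vDash\varphi(h(\vec b))\ \text{ implies }\ M\vDash\varphi(e(\vec a)).
\end{equation}
Suppose that $M\nvDash\varphi(e(\vec a))$. As $e$ is closing, there is a positive $\psi$ such that $M\vDash\psi(e(\vec a))$ and $M\nvDash\exists\vec v\,(\varphi\land\psi)$. Applying $h\circ k_{n+1}$ gives $K\vDash\psi(h(\vec b))$. By Proposition \ref{prop:known} the structures $K$ and $M$ are positively equivalent, whence $K\nvDash\exists\vec v\,(\varphi\land\psi)$. Therefore, $K\nvDash\varphi(h(\vec b))$, which proves (\ref{eq:reflect}). Since $M\vDash\varphi(e(\vec a))$ implies $M_e\vDash\varphi(\vec b)$, it follows that $M_e$ is pec.

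Now, assume that $M$ is $\omega$-saturated, and let $\Sigma(\vec w,\vec b)$ be a set of positive formulas that is finitely satisfiable in $M_e$. Apply (\ref{eq:reflect}), with $h$ the identity, to the formulas $\exists\vec w\,\chi$, where $\chi$ is a finite conjunction of members of $\Sigma$. This shows that $\Sigma(\vec w,e(\vec a))$ is finitely satisfiable in $M$, so it is realized by some $\vec c\in M$. Then $k_{n+1}(\vec c)$ realizes $\Sigma(\vec w,\vec b)$.
\end{proof}

\section{Positive equivalence}

\begin{Definition}
A structure $M$ in a language $L$ is said to be \emph{$\lambda$-small} when
\[
(|L|\leq\lambda\text{ and }|M|\leq 2^\lambda)\quad\text{or}\quad(|L|<2^\lambda\text{ and }|M|\leq\lambda).
\]
\end{Definition}

A $\lambda$-small structure has an elementary substructure of size at most $\lambda$. Moreover, any two structures are $\lambda$-small for all large enough $\lambda$. Hence, the next result removes GCH from \cite[Thm.\ 3.2]{MWY}.

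\begin{PKS}\label{thm:main}
The following are equivalent for two $\lambda$-small structures $M$ and $N$ in a language $L$:
\benroman
\item\label{main:1} $M$ and $N$ are positively equivalent;
\item\label{main:2} There are an ultrafilter $U$ over $\lambda$ and homomorphisms $M^U\to N^U$ and $N^U\to M^U$;
\item\label{main:3} There is an ultrafilter $U$ over $\lambda$ such that $M^U$ and $N^U$ have isomorphic prime powers.
\eroman
In this case, the prime powers can be chosen pec and of the form $(M^U)_e$ and $(N^U)_{e'}$. If $|L|\leq\lambda$, they can also be chosen positively $\omega$-saturated.
\end{PKS}

We denote the set of finite subsets of $\lambda$ by $[\lambda]^{<\omega}$. An ultrafilter $U$ over $\lambda$ is \emph{good} when for every order reversing map $\pi\colon[\lambda]^{<\omega}\to U$ there is $\rho\colon[\lambda]^{<\omega}\to U$ such that $\rho(u)\subseteq\pi(u)$ and $\rho(u\cup u')=\rho(u)\cap\rho(u')$ for all $u,u'$. By a theorem of Keisler, if $U$ is good and countably incomplete, then $M^U$ is $\lambda^+$-saturated for every structure $M$ in a language of size at most $\lambda$ \cite[Thm.\ 6.1.8]{CK}.

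The results of this section rest on the following:

\begin{Theorem}\label{thm:engine}
Let $\lambda\leq\mu<2^\lambda$, and let $\mathsf K$ be a set of at most $2^\lambda$ structures, each $\lambda$-small and in a language of size at most $\mu$. Then there is a good countably incomplete ultrafilter $U$ over $\lambda$ with the following property: if $M,N\in\mathsf K$ have the same language and $N$ satisfies the positive theory of $M$, there is a closing homomorphism $M^U\to N^U$.
\end{Theorem}

We first draw its consequences.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (\ref{main:2})$\Rightarrow$(\ref{main:3}) follows from Propositions \ref{prop:limits}(\ref{limits:1}) and \ref{prop:known}(\ref{known:2}), and (\ref{main:3})$\Rightarrow$(\ref{main:1}) from \L o\'s's Theorem and Proposition \ref{prop:known}(\ref{known:1}).

Assume (\ref{main:1}). Theorem \ref{thm:engine}, for $\mathsf K=\{M,N\}$ and $\mu=|L|+\lambda$, provides a good countably incomplete ultrafilter $U$ over $\lambda$ and closing homomorphisms $f\colon M^U\to N^U$ and $g\colon N^U\to M^U$. This proves (\ref{main:2}). The endomorphisms $e\coloneqq g\circ f$ and $e'\coloneqq f\circ g$ are closing, and $M^U$ is $\omega$-saturated when $|L|\leq\lambda$. Thus, the last part of the statement follows from Proposition \ref{prop:limits}.
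\end{proof}

\begin{Remark}\label{rem:oneU}
Up to isomorphism and renaming of symbols, there are at most $2^\lambda$ pairs of structures of size at most $\lambda$ in a common language of size at most $\lambda$. We may put all of them in $\mathsf K$. Therefore, one ultrafilter over $\lambda$ witnesses Theorem \ref{thm:main} for all such pairs. In particular, one ultrafilter over $\omega$ serves all countable structures in countable languages.\qed
\end{Remark}

Let us call an ultrafilter $U$ \emph{suitable} for $M$ when $M^U$ is $\omega$-saturated and has a closing endomorphism. The next result allows us to choose the two ultrapowers independently of each other.

\begin{Theorem}\label{thm:separate}
Every structure of size at most $2^\lambda$ in a language of size at most $\lambda$ has a suitable ultrafilter over $\lambda$. Moreover, let $M$ and $N$ be structures in the same language, and let $U$ and $V$ be suitable for $M$ and $N$, respectively. Then $M$ and $N$ are positively equivalent if and only if $M^U$ and $N^V$ have isomorphic prime powers.
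\end{Theorem}

\begin{proof}
The first assertion is Theorem \ref{thm:engine} for a singleton $\mathsf K$. In the second, the implication from right to left holds by \L o\'s's Theorem and Proposition \ref{prop:known}(\ref{known:1}). Conversely, suppose that $M$ and $N$ are positively equivalent, and take closing endomorphisms $e$ of $M^U$ and $e'$ of $N^V$. By Propositions \ref{prop:known} and \ref{prop:limits}(\ref{limits:2}), the structures $(M^U)_e$ and $(N^V)_{e'}$ are positively equivalent, pec, and positively $\omega$-saturated. Hence, they are elementarily equivalent by Proposition \ref{prop:PY}, and have isomorphic ultrapowers by the Keisler--Shelah Theorem \cite{Sh71}. By Proposition \ref{prop:known}(\ref{known:2}) these are isomorphic to prime powers of $M^U$ and $N^V$.
\end{proof}

Given a structure $M$ in a language $L$, let $M^{\Mor}$ be the relational structure on the same universe with one basic relation for each formula $\varphi(v_1,\dots,v_n)$ of $L$ with $n\geq1$, interpreted as the set defined by $\varphi$. Its language has size $|L|+\aleph_0$. This construction preserves elementary equivalence and commutes with ultrapowers, and the homomorphisms $M^{\Mor}\to N^{\Mor}$ are the elementary embeddings $M\to N$. Applying Theorem \ref{thm:main} to $M^{\Mor}$ and $N^{\Mor}$, we obtain:

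\begin{Corollary}\label{cor:classical}
Two $\lambda$-small structures $M$ and $N$ are elementarily equivalent if and only if there is an ultrafilter $U$ over $\lambda$ such that each of $M^U$ and $N^U$ embeds elementarily into the other.
\end{Corollary}

We turn to the proof of Theorem \ref{thm:engine}. A \emph{condition} is a finite partial function from the cardinal $2^\lambda$ to $\lambda$, and two conditions are \emph{compatible} when their union is a function. By the Engelking--Kar\l owicz Theorem \cite[Thm.\ 3]{EK}, there are functions $g_\xi\colon\lambda\to\lambda$, for $\xi<2^\lambda$, such that
\[
[p]\coloneqq\{i<\lambda\mid g_\xi(i)=p(\xi)\text{ for all }\xi\in\operatorname{dom}(p)\}
\]
is nonempty for every condition $p$. Using Zorn's Lemma, fix a filter $D$ over $\lambda$ that is maximal among those whose members meet every $[p]$. A subset of $\lambda$ is \emph{null} when its complement belongs to $D$. Thus, no $[p]$ is null.

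\begin{Definition}
Let $h$ be a function with domain $\lambda$ and $S$ a subset of $2^\lambda$.
\benroman
\item A condition $q$ \emph{fixes} $h$ when $h$ is constant on $[q]\smallsetminus Z$ for some null set $Z$.
\item The function $h$ is \emph{supported} by $S$ when every condition is compatible with some condition $q$ that fixes $h$ and satisfies $\operatorname{dom}(q)\subseteq S$.
\eroman
We write $\BB(S)$ for the set of subsets of $\lambda$ whose characteristic function is supported by $S$.
\end{Definition}

A function supported by $S$ is also supported by every superset of $S$. The next facts are in the spirit of \cite[Ch.\ VI, \S3]{Sh90}, and are proved in the Appendix.

\begin{Proposition}\label{prop:supports}
The following hold:
\benroman
\item\label{sup:1} Each $g_\xi$ is supported by $\{\xi\}$. If $h_1,\dots,h_n$ are supported by $S$, so is every function of the form $i\mapsto G(h_1(i),\dots,h_n(i))$. Moreover, $\BB(S)$ is a Boolean subalgebra of $\mathcal P(\lambda)$ containing $D$;
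\item\label{sup:2} Every subset of $\lambda$ belongs to $\BB(S)$ for some $S$ of size at most $\lambda$;
\item\label{sup:3} If $X\in\BB(S)$ is not null, $h\colon\lambda\to\lambda$ is supported by $S$, and $\xi\notin S$, then the set $\{i\in X\mid g_\xi(i)=h(i)\}$ is not null.
\eroman
\end{Proposition}

By an \emph{$S$-ultrafilter} we mean an ultrafilter of $\BB(S)$ that contains $D$ or, equivalently, has no null member. We will use two evident properties of this notion. First, a subset of $\BB(S)$ none of whose finite intersections is null extends to an $S$-ultrafilter. Second, if an $S$-ultrafilter $W$ is contained in an $S'$-ultrafilter $W'$ with $S\subseteq S'$, or in an ultrafilter $W'$ over $\lambda$, then $W'\cap\BB(S)=W$.

\begin{proof}[Proof of Theorem \ref{thm:engine}]
Let $T$ be the set of pairs $t=\langle M_t,N_t\rangle$ of members of $\mathsf K$ in the same language such that $N_t$ satisfies the positive theory of $M_t$. For each $t\in T$ choose an elementary substructure $N_t'$ of $N_t$ and a surjection $s_t\colon\lambda\to N_t'$. A \emph{task} is either a pair $\langle t,a\rangle$ with $t\in T$ and $a\colon\lambda\to M_t$, or an order reversing map $\pi\colon[\lambda]^{<\omega}\to\mathcal P(\lambda)$. Since $(2^\lambda)^\lambda=2^\lambda$, there are exactly $2^\lambda$ tasks. We enumerate them without repetitions by the ordinals $\alpha<2^\lambda$.

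With each task $\langle t,a\rangle$ we associate a new variable $v_a$ and, when its turn comes, a function $\hat a\colon\lambda\to N_t'$. The dependence of $v_a$ and $\hat a$ on $t$ is omitted from the notation. Let $\Phi_t^\alpha$ be the set of positive formulas in the language of $M_t$ whose free variables are among the $v_a$ such that $\langle t,a\rangle$ has index $<\alpha$. We identify formulas that differ only in the names of bound variables, so that $|\Phi_t^\alpha|\leq|\alpha|+\mu$. For $\varphi(v_{a_1},\dots,v_{a_n})\in\Phi_t^\alpha$ let
\begin{align*}
X_\varphi&\coloneqq\{i<\lambda\mid M_t\vDash\varphi(a_1(i),\dots,a_n(i))\},\\
Y_\varphi&\coloneqq\{i<\lambda\mid N_t\vDash\varphi(\hat a_1(i),\dots,\hat a_n(i))\},
\end{align*}
the latter once $\hat a_1,\dots,\hat a_n$ have been defined.

We construct sets $S_\alpha$, $W_\alpha$, and $\Gamma_t^\alpha$, all increasing with $\alpha<2^\lambda$, such that for every $t\in T$:
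\begin{enumerate}[\normalfont (a)]
\item\label{inv:a} $S_\alpha$ is a subset of $2^\lambda$ of size at most $|\alpha|+\mu$, and $W_\alpha$ is an $S_\alpha$-ultrafilter;
\item\label{inv:b} $X_\varphi\in\BB(S_\alpha)$ for every $\varphi\in\Phi_t^\alpha$, and $\hat a$ is defined and supported by $S_\alpha$ for every task $\langle t,a\rangle$ of index $<\alpha$;
\item\label{inv:c} $\Gamma_t^\alpha$ is maximal among the subsets of $\Phi_t^\alpha$ that are finitely satisfiable in $N_t$;
\item\label{inv:d} for every $\varphi\in\Phi_t^\alpha$,
\[
X_\varphi\in W_\alpha\ \Longrightarrow\ \varphi\in\Gamma_t^\alpha\ \Longrightarrow\ Y_\varphi\in W_\alpha.
\]
\end{enumerate}
By maximality, $\Gamma_t^\alpha$ is closed under conjunctions, and $\Gamma_t^\beta\cap\Phi_t^\alpha=\Gamma_t^\alpha$ for $\beta\geq\alpha$. Together with $W_\beta\cap\BB(S_\alpha)=W_\alpha$, this shows that an instance of (\ref{inv:d}) persists once it has been established.

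Let $S_0\coloneqq\emptyset$, let $W_0$ be any $S_0$-ultrafilter, and let $\Gamma_t^0$ be the positive theory of $N_t$. For a sentence $\varphi$, each of $X_\varphi$ and $Y_\varphi$ is $\emptyset$ or $\lambda$, and (\ref{inv:d}) holds because $N_t$ satisfies the positive theory of $M_t$. At a limit $\alpha$, let $S_\alpha$ and $\Gamma_t^\alpha$ be the unions of their predecessors, and let $W_\alpha$ be an $S_\alpha$-ultrafilter containing all the earlier ones. The requirements are preserved because every formula has finitely many variables. For the step from $\alpha$ to $\alpha+1$ there are two cases.

\smallskip
\noindent\emph{Case 1: the task of index $\alpha$ is $\langle t,a\rangle$.} For $t'\neq t$ let $\Gamma_{t'}^{\alpha+1}\coloneqq\Gamma_{t'}^\alpha$. By Proposition \ref{prop:supports}(\ref{sup:2}) there is $S\supseteq S_\alpha$ of size at most $|\alpha|+\mu$ such that $X_\varphi\in\BB(S)$ for all $\varphi\in\Phi_t^{\alpha+1}$. Extend $W_\alpha$ to an $S$-ultrafilter $W$ and let
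\[
\Sigma\coloneqq\{\varphi\in\Phi_t^{\alpha+1}\mid X_\varphi\in W\}.
\]

\begin{Claim}
The set $\Gamma_t^\alpha\cup\Sigma$ is finitely satisfiable in $N_t$.
\end{Claim}

\begin{proof}[Proof of the Claim]
Both sets are nonempty and closed under conjunctions, so it is enough to satisfy $\gamma\land\sigma$ for $\gamma\in\Gamma_t^\alpha$ and $\sigma\in\Sigma$. The formula $\exists v_a\,\sigma$ lies in $\Phi_t^\alpha$, and $X_\sigma\subseteq X_{\exists v_a\sigma}$. Hence, $X_{\exists v_a\sigma}\in W\cap\BB(S_\alpha)=W_\alpha$, and (\ref{inv:d}) gives $\exists v_a\,\sigma\in\Gamma_t^\alpha$. Thus, $\gamma\land\exists v_a\,\sigma$ is satisfiable in $N_t$. As $v_a$ is not free in $\gamma$, so is $\gamma\land\sigma$.
\end{proof}

Extend $\Gamma_t^\alpha\cup\Sigma$ to a maximal subset $\Gamma_t^{\alpha+1}$ of $\Phi_t^{\alpha+1}$ that is finitely satisfiable in $N_t$. Since $|S|\leq|\alpha|+\mu<2^\lambda$, we can pick $\xi\in2^\lambda\smallsetminus S$. Define
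\[
\hat a\coloneqq s_t\circ g_\xi\quad\text{and}\quad S_{\alpha+1}\coloneqq S\cup\{\xi\}.
\]
By Proposition \ref{prop:supports}(\ref{sup:1}), the function $\hat a$ is supported by $S_{\alpha+1}$, and $Y_\varphi\in\BB(S_{\alpha+1})$ for every $\varphi\in\Phi_t^{\alpha+1}$.

\begin{Claim}\label{claim:guess}
For every $Z\in W$ and $\varphi\in\Gamma_t^{\alpha+1}$ the set $Z\cap Y_\varphi$ is not null.
\end{Claim}

\begin{proof}[Proof of the Claim]
Write $\varphi=\varphi(v_a,v_{c_1},\dots,v_{c_n})$, where each $\langle t,c_k\rangle$ has index $<\alpha$. As $\Gamma_t^\alpha\cup\{\varphi\}$ is finitely satisfiable in $N_t$, so is $\Gamma_t^\alpha\cup\{\exists v_a\,\varphi\}$. By (\ref{inv:c}) we get $\exists v_a\,\varphi\in\Gamma_t^\alpha$, and by (\ref{inv:d}) the set $Z'\coloneqq Z\cap Y_{\exists v_a\varphi}$ belongs to $W$. For $i<\lambda$, let $h(i)$ be the least $\beta<\lambda$ such that
\[
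N_t\vDash\varphi(s_t(\beta),\hat c_1(i),\dots,\hat c_n(i)),
\]
or $0$ if there is none. Such a $\beta$ exists for every $i\in Z'$, because the $\hat c_k(i)$ lie in the elementary substructure $N_t'$. The value $h(i)$ depends only on $\hat c_1(i),\dots,\hat c_n(i)$, so $h$ is supported by $S$ in view of (\ref{inv:b}) and Proposition \ref{prop:supports}(\ref{sup:1}). By Proposition \ref{prop:supports}(\ref{sup:3}), the set $\{i\in Z'\mid g_\xi(i)=h(i)\}$ is not null. This set is contained in $Z\cap Y_\varphi$.
\end{proof}

Since $\Gamma_t^{\alpha+1}$ is closed under conjunctions, Claim \ref{claim:guess} lets us extend
\[
W\cup\{Y_\varphi\mid\varphi\in\Gamma_t^{\alpha+1}\}
\]
to an $S_{\alpha+1}$-ultrafilter $W_{\alpha+1}$. Requirements (\ref{inv:a})--(\ref{inv:c}) and the second implication in (\ref{inv:d}) hold by construction. For the first implication, if $\varphi\in\Phi_t^{\alpha+1}$ and $X_\varphi\in W_{\alpha+1}$, then $X_\varphi\in W_{\alpha+1}\cap\BB(S)=W$, whence $\varphi\in\Sigma\subseteq\Gamma_t^{\alpha+1}$.

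\smallskip
\noindent\emph{Case 2: the task of index $\alpha$ is a map $\pi$.} Here we follow Kunen \cite{Ku}. Leave every $\Gamma_t^\alpha$ unchanged. Choose $S\supseteq S_\alpha$ of size at most $|\alpha|+\mu$ such that $\BB(S)$ contains all the values of $\pi$, and extend $W_\alpha$ to an $S$-ultrafilter $W$. If some value of $\pi$ is not in $W$, let $S_{\alpha+1}\coloneqq S$ and $W_{\alpha+1}\coloneqq W$.

Otherwise, pick $\xi\in 2^\lambda\smallsetminus S$ and a surjection $s\colon\lambda\to[\lambda]^{<\omega}$, and put $d\coloneqq s\circ g_\xi$. For $u\in[\lambda]^{<\omega}$ let
\[
\rho(u)\coloneqq\{i<\lambda\mid u\subseteq d(i)\text{ and }i\in\pi(d(i))\}.
\]
Then $\rho(u)\subseteq\pi(u)$ and $\rho(u\cup u')=\rho(u)\cap\rho(u')$. For $Z\in W$, the set $Z\cap\rho(u)$ includes $\{i\in Z\cap\pi(u)\mid d(i)=u\}$, which is not null by Proposition \ref{prop:supports}(\ref{sup:3}) applied to a constant function $h$. Choose $S_{\alpha+1}\supseteq S$ of size at most $|\alpha|+\mu$ such that $\BB(S_{\alpha+1})$ contains all the $\rho(u)$. Then there is an $S_{\alpha+1}$-ultrafilter $W_{\alpha+1}$ containing $W$ and all the $\rho(u)$.

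\smallskip
This completes the construction. Let $U$ be an ultrafilter over $\lambda$ containing every $W_\alpha$. If an order reversing map $\pi$ takes its values in $U$, then at its stage these values belong to $U\cap\BB(S)=W$, so the corresponding $\rho$ takes its values in $U$. Hence, $U$ is good. Taking $\pi$ constantly equal to $\lambda$, we obtain sets $\rho(\{n\})\in U$, for $n<\omega$, whose intersection is empty because each $d(i)$ is finite. Hence, $U$ is countably incomplete.

Lastly, fix $t\in T$ and let $\Phi_t$ and $\Gamma_t$ be the unions of the $\Phi_t^\alpha$ and of the $\Gamma_t^\alpha$. Then $\Gamma_t$ is a maximal subset of $\Phi_t$ finitely satisfiable in $N_t$. Since $U\cap\BB(S_\alpha)=W_\alpha$, for every $\varphi\in\Phi_t$ we have
\begin{equation}\label{eq:final}
X_\varphi\in U\ \Longrightarrow\ \varphi\in\Gamma_t\ \Longrightarrow\ Y_\varphi\in U.
\end{equation}
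Applied to atomic formulas, including those of the form $v_a=v_c$, this shows that the rule $f(a/U)\coloneqq\hat a/U$ defines a homomorphism $f\colon M_t^U\to N_t^U$.

To see that $f$ is closing, suppose that $\varphi(w_1,\dots,w_n)$ is positive and fails in $N_t^U$ at $\hat a_1/U,\dots,\hat a_n/U$. By (\ref{eq:final}) we have $\varphi(v_{a_1},\dots,v_{a_n})\notin\Gamma_t$. By maximality, there is $\gamma\in\Gamma_t$ such that $\gamma\land\varphi(v_{a_1},\dots,v_{a_n})$ is not satisfiable in $N_t$. Let $\psi(w_1,\dots,w_n)$ be obtained from
\[
\gamma\land w_1=v_{a_1}\land\dots\land w_n=v_{a_n}
\]
by existentially quantifying all the free variables of the form $v_c$. Then $\exists\vec w\,(\varphi\land\psi)$ fails in $N_t$ and, therefore, in $N_t^U$. On the other hand, $Y_\gamma\in U$ by (\ref{eq:final}), whence $N_t^U\vDash\psi(\hat a_1/U,\dots,\hat a_n/U)$.
\end{proof}

\section{The index set}

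We now show that the smallness assumption in Theorem \ref{thm:main} cannot be weakened.

\begin{Theorem}\label{thm:optimal}
The following are equivalent for cardinals $\kappa,\mu\geq\lambda$:
\benroman
\item\label{opt:1} For all positively equivalent $M$ and $N$ of size at most $\kappa$ in a language of size at most $\mu$, there are ultrafilters $U$ and $V$ over $\lambda$ such that $M^U$ and $N^V$ have isomorphic prime powers;
\item\label{opt:2} Either $\mu=\lambda$ and $\kappa\leq2^\lambda$, or $\kappa=\lambda$ and $\mu<2^\lambda$.
\eroman
\end{Theorem}

The proof depends on a way of recovering a homomorphism from an isomorphism of prime powers. Let $A$ and $B$ be structures in a language consisting of relation symbols of positive arity, and add to it a unary symbol $P$ and a binary symbol $E$. We write $B^\circ$ for the expansion of $B$ in which $P$ and $E$ are total. We write $A\oplus B$ for the disjoint union of $A$ and $B$, where $P$ is interpreted as $B$ and $E$ as $A^2\cup B^2$.

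\begin{Proposition}\label{prop:gadget}
Suppose that $B$ satisfies the positive theory of $A$. Then $A\oplus B$ and $B^\circ$ are positively equivalent. Moreover, if $U$ and $V$ are ultrafilters such that $(A\oplus B)^U$ and $(B^\circ)^V$ have isomorphic prime powers, then there is a homomorphism $A^U\to B^U$.
\end{Proposition}

\begin{proof}
Since $B$ satisfies the positive theory of $A$, there is a homomorphism from $A$ to an ultrapower of $B$ (see, e.g., \cite[Prop.\ 3.4]{MWY}). Together with the diagonal embedding of $B$, it yields a homomorphism from $A\oplus B$ to an ultrapower of $B^\circ$. As $B^\circ$ is a substructure of $A\oplus B$, the two structures are positively equivalent.

The predicate $P$ is total in every prime power of $(B^\circ)^V$. Under the additional assumption, it is therefore total in some prime power $C^X/F$ of the structure $C\coloneqq A^U\oplus B^U\cong(A\oplus B)^U$. Let $f_{xy}$ be the associated endomorphisms of $C$, and for $x\in X$ let $r(x)$ be the least element below $x$. Fix $c\in A^U$. The map $a(x)\coloneqq f_{r(x)x}(c)$ is a section with domain $X$. Since $P(a/F)$ holds and $\emptyset\notin F$, there is $x$ such that $f_{r(x)x}(c)\in B^U$. As $f_{r(x)x}$ preserves $E$, it maps all of $A^U$ into $B^U$. Its restriction to $A^U$ is the required homomorphism.
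\end{proof}

In each of the next three examples, $B$ satisfies the positive theory of $A$, but there is no homomorphism $A^U\to B^U$ for any ultrafilter $U$ over $\lambda$.

\begin{Example}[\textsf{Large structures}]\label{ex:1}
Let $A\coloneqq\langle(2^\lambda)^+;\neq\rangle$ and $B\coloneqq\langle\omega;\neq\rangle$. These structures are elementarily equivalent. A homomorphism $A^U\to B^U$ would be injective, whereas $|B^U|\leq2^\lambda<|A^U|$.\qed
\end{Example}

\begin{Example}[\textsf{Structures and languages of size $\lambda^+$}]\label{ex:2}
Take a unary symbol $Q_\alpha$ for each $\alpha<\lambda^+$. Let $B$ have universe $\lambda^+$, with $Q_\alpha$ interpreted as $\{\beta\mid\alpha\leq\beta\}$, and let $A$ consist of one point satisfying every $Q_\alpha$. Each finite reduct of $A$ maps homomorphically to the corresponding reduct of $B$, so $B$ satisfies the positive theory of $A$. However, every function $\lambda\to\lambda^+$ is bounded. Hence, no element of $B^U$ satisfies every $Q_\alpha$.\qed
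\end{Example}

\begin{Example}[\textsf{Large languages}]\label{ex:3}
Take a unary symbol $Q_Z$ for each $Z\subseteq\lambda\times\omega$, and fix a nonprincipal ultrafilter $W$ over $\omega$. Let $B$ have universe $\lambda\times\omega$, with $Q_Z$ interpreted as $Z$. Let $A$ have universe $\lambda$, with $Q_Z$ interpreted as
\[
\{\alpha<\lambda\mid\{n<\omega\mid\langle\alpha,n\rangle\in Z\}\in W\}.
\]
Given finitely many symbols and $\alpha\in A$, there is $n$ such that $\langle\alpha,n\rangle$ satisfies in $B$ all those among them that $\alpha$ satisfies in $A$. As in the previous example, it follows that $B$ satisfies the positive theory of $A$.

Suppose that a homomorphism $A^U\to B^U$ sends the class of the identity function to the class of $i\mapsto\langle b(i),c(i)\rangle$. For $X\in U$, the preservation of $Q_{X\times\omega}$ gives $b^{-1}[X]\in U$. A map $b\colon\lambda\to\lambda$ with this property is the identity on some $X_0\in U$ \cite[Thm.\ 9.2]{CN}. Let $Z\coloneqq\{\langle\alpha,n\rangle\mid n\neq c(\alpha)\}$. Then $Q_Z$ is total in $A$ because $W$ is nonprincipal, but $\langle b(i),c(i)\rangle\notin Z$ for all $i\in X_0$. This contradicts the preservation of $Q_Z$.\qed
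\end{Example}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Under (\ref{opt:2}) all the structures considered in (\ref{opt:1}) are $\lambda$-small, so Theorem \ref{thm:main} applies. If (\ref{opt:2}) fails, then $\kappa>2^\lambda$, or $\kappa,\mu>\lambda$, or $\mu\geq2^\lambda$. Take $A$ and $B$ from Example \ref{ex:1}, \ref{ex:2}, or \ref{ex:3}, respectively. By Proposition \ref{prop:gadget}, the structures $M\coloneqq A\oplus B$ and $N\coloneqq B^\circ$ refute (\ref{opt:1}).
\end{proof}

\begin{Remark}
Theorem \ref{thm:optimal} does not treat bounds $\kappa<\lambda$. For these, Theorem \ref{thm:main} covers all languages of size $<2^\lambda$. It also covers arbitrary languages when $\kappa$ is infinite and $2^\kappa<2^\lambda$, because in a pair of structures of size at most $\kappa$ the symbols have at most $2^\kappa$ distinct pairs of interpretations, and repetitions can be discarded. We leave open the case where $\kappa<\lambda$ and $2^\kappa=2^\lambda\leq\mu$.\qed
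\end{Remark}

When $2^\lambda=\lambda^+$, the ultrafilter in Keisler's theorem can be chosen once and for all. We can determine exactly when the same is true here, that is, when Remark \ref{rem:oneU} extends to structures of size $2^\lambda$. Call a model of a complete theory \emph{universal in} $2^\lambda$ when it has size at most $2^\lambda$ and every model of the theory of size at most $2^\lambda$ embeds elementarily into it. Universal ultrapowers are also discussed in \cite{FS}.

\begin{Theorem}\label{thm:uniform}
The following are equivalent:
\benroman
\item\label{uni:1} There is an ultrafilter $U$ over $\lambda$ such that $M^U$ and $N^U$ have isomorphic prime powers for all positively equivalent $M$ and $N$ of size at most $2^\lambda$ in a language of size at most $\lambda$;
\item\label{uni:2} Every complete theory in a language of size at most $\lambda$ has a model universal in $2^\lambda$.
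\eroman
\end{Theorem}

\begin{proof}
(\ref{uni:1})$\Rightarrow$(\ref{uni:2}): Let $B$ be a model of the given theory of size at most $\lambda$, so that $|B^U|\leq2^\lambda$. Consider any model $A$ of size at most $2^\lambda$. By (\ref{uni:1}) and Proposition \ref{prop:gadget}, applied to $A^{\Mor}$ and $B^{\Mor}$, there is an elementary embedding $A^U\to B^U$. Hence, $A$ embeds elementarily into $B^U$, and $B^U$ is universal in $2^\lambda$.

(\ref{uni:2})$\Rightarrow$(\ref{uni:1}): Up to renaming of symbols, there are at most $2^\lambda$ languages of size at most $\lambda$. For each of them, put in $\mathsf K$ a copy of every structure of size at most $\lambda$ and, for every complete theory, a model universal in $2^\lambda$. Then $|\mathsf K|\leq2^\lambda$. Let $U$ be given by Theorem \ref{thm:engine} for $\mathsf K$ and $\mu=\lambda$. If $M$ and $N$ are as in (\ref{uni:1}), there are $C,N'\in\mathsf K$ and elementary embeddings $M\to C$ and $N'\to N$. As $C$ and $N'$ are positively equivalent, we obtain homomorphisms
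\[
M^U\longrightarrow C^U\longrightarrow(N')^U\longrightarrow N^U.
\]
By symmetry, there is also a homomorphism $N^U\to M^U$. Propositions \ref{prop:limits}(\ref{limits:1}) and \ref{prop:known}(\ref{known:2}) conclude the proof.
\end{proof}

\begin{Remark}
Condition (\ref{uni:2}) of Theorem \ref{thm:uniform} holds whenever $2^\nu\leq2^\lambda$ for all $\nu<2^\lambda$, since then there are special models of size $2^\lambda$, and these are universal \cite[\S5.1]{CK}. On the other hand, there is no universal linear order in a regular cardinal $\theta$ such that $\nu^+<\theta<2^\nu$ for some $\nu$ \cite[Thm.\ 3.10]{KS}. As every infinite linear order embeds into a dense linear order without endpoints of the same size, Condition (\ref{uni:2}) fails when $2^\lambda$ is such a cardinal. For $\lambda=\omega$, the conditions of Theorem \ref{thm:uniform} thus hold under the continuum hypothesis, and fail when $2^{\aleph_0}=\aleph_3$ and $2^{\aleph_1}=\aleph_4$. So they are independent of ZFC, and the dependence of $U$ on the structures in Theorem \ref{thm:main} cannot be removed in ZFC.\qed
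\end{Remark}

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:supports}]
If $p$ and $q$ are compatible, then $[p\cup q]=[p]\cap[q]$, and otherwise $[p]\cap[q]=\emptyset$. We will use the following consequence of the maximality of $D$ (cf.\ \cite[Ch.\ VI, \S3]{Sh90}):
\begin{equation}\label{eq:dense}
\text{if $X\subseteq\lambda$ is not null, there is a condition $p$ such that $[p]\smallsetminus X$ is null.}
\end{equation}
Indeed, $\lambda\smallsetminus X\notin D$, so the supersets of the sets $Z\smallsetminus X$ with $Z\in D$ form a (possibly improper) filter strictly larger than $D$. By maximality, some $[p]$ is disjoint from $Z\smallsetminus X$ for some $Z\in D$. Then $[p]\smallsetminus X$ is contained in the null set $\lambda\smallsetminus Z$.

(\ref{sup:1}): Every condition with domain $\{\xi\}$ fixes $g_\xi$, and each condition is compatible with one of these. Next, suppose that $h_1,\dots,h_n$ are supported by $S$, and let $p$ be a condition. Choose successively conditions $q_1,\dots,q_n$ with domains contained in $S$ such that $q_k$ fixes $h_k$ and is compatible with $p\cup q_1\cup\dots\cup q_{k-1}$. Their union has domain contained in $S$, is compatible with $p$, and fixes $i\mapsto G(h_1(i),\dots,h_n(i))$. In particular, $\BB(S)$ is closed under the Boolean operations. It contains $D$ because the empty condition fixes the characteristic function of each member of $D$.

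(\ref{sup:2}): Let $\chi$ be the characteristic function of $X\subseteq\lambda$, and let $\mathcal A$ be a maximal set of pairwise incompatible conditions that fix $\chi$. The sets $[q]$ with $q\in\mathcal A$ are nonempty and pairwise disjoint, whence $|\mathcal A|\leq\lambda$. So the union $S$ of the domains of the members of $\mathcal A$ has size at most $\lambda$.

Consider a condition $p$. At least one of $[p]\cap X$ and $[p]\smallsetminus X$ is not null; call it $X'$. By (\ref{eq:dense}) there is $r$ such that $[r]\smallsetminus X'$ is null. Then $r$ fixes $\chi$, and $r$ is compatible with $p$ because $[r]$ meets $X'\subseteq[p]$. Thus, $p\cup r$ fixes $\chi$. By the maximality of $\mathcal A$, some $q\in\mathcal A$ is compatible with $p\cup r$ and, therefore, with $p$. Hence, $X\in\BB(S)$.

(\ref{sup:3}): Let $\chi$ be the characteristic function of $X$. By (\ref{eq:dense}) there is $p$ such that $[p]\smallsetminus X$ is null. By (\ref{sup:1}) there is a condition $q$ compatible with $p$, with $\operatorname{dom}(q)\subseteq S$, that fixes $i\mapsto\langle\chi(i),h(i)\rangle$. Let $\langle\varepsilon,\beta\rangle$ be the value of this function on $[q]$ outside a null set. Since $[p\cup q]$ is not null and is contained in $X$ up to a null set, we have $\varepsilon=1$. As $\xi\notin S$, the set $q'\coloneqq q\cup\{\langle\xi,\beta\rangle\}$ is a condition. For all $i\in[q']$ outside a null set, we have $i\in X$ and $g_\xi(i)=\beta=h(i)$. Since $[q']$ is not null, neither is $\{i\in X\mid g_\xi(i)=h(i)\}$.
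\end{proof}

\end{document}
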